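# Swap bribery when the winning score is one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkind, Faliszewski and Slinko proved that swap bribery is in P for plurality and veto, and is NP-complete for k-approval for every fixed k ≥ 3, even with prices in {0,1,2}. We give a simpler proof. In our reduction the preferred candidate has exactly one point, so she wins if and only if no candidate is approved twice. Three-dimensional matching then embeds directly, with no score adjustment and no budget accounting. The proof covers every k ≥ 2, with budget 0 and a single 0/1 price function shared by all voters.

## 1. The theorem

An election has a set C of m candidates and a list of n voters. Each voter's ballot is a linear order of C. Under *k-approval*, each voter approves her top k candidates, giving one point to each. All candidates with the highest total are winners. *Plurality* is the case k = 1, and *veto* is the case k = m − 1.

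In *swap bribery* we are also given a candidate p, a budget B, and nonnegative integer prices π_v(a,b). When a is immediately above b on the ballot of voter v, the two may be exchanged at price π_v(a,b). The question is whether some sequence of swaps of total price at most B makes p a winner.

The paper [6] that introduced this problem does not designate one main theorem. We take it to be the classification for k-approval, Theorem 4.1, which is stated in the abstract above. We prove it in the following stronger form. A supplement, independent of the main proof, treats the three other hardness theorems in the body of [6].

**Theorem 1.**

(a) *For every fixed k ≥ 2, swap bribery for k-approval is NP-complete. This holds even if B = 0 and all voters have the same price function, with values in {0,1}.*

(b) *Swap bribery for plurality and for veto is in P, for arbitrary prices.*

### Previous proofs

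The original proof [6] reduces from exact cover by 3-sets, using three prices and a positive budget. It adds padding voters and dummy candidates to put every element exactly one point ahead of p. It then shows that the budget cannot buy p any points, and that it can lower all the elements only by buying a cover. This needs k ≥ 3. For part (b), the paper invokes Faliszewski's algorithm for nonuniform bribery [7].

Hardness for all k ≥ 2, with prices in {0,1} and budget 0, is also known. It follows from hardness of the *possible winner* problem, which is equivalent to this special case of swap bribery [6; 5]. That hardness has several proofs.

- Betzler and Dorn [2] prove it as part of a near-dichotomy for scoring rules. They use a lemma that realizes prescribed scores by blocks of cyclically shifted votes.
- Xia and Conitzer [10] reduce from 3-SAT. They add a second collection of votes to adjust the scores.
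- Dey and Misra [4] give shorter reductions, which draw on a general score-realization lemma.
- Chakraborty and Kolaitis [3] reduce from three-dimensional matching, with one vote per triple. They use a score-realization lemma to set the scores of the element candidates and a dummy to λ+1, λ−1 or λ−q, where λ is the score of p and q is the size of a perfect matching.

Dorn and Schlotter [5] also prove hardness for prices in {1, 1+ε}, by a much longer reduction. We do not address that restriction.

### What is new

The contribution is the hardness proof. Each proof above has two stages: it encodes the instance, and then builds a further, instance-dependent election to give each candidate the right allowance of points. **We remove the second stage.** Every candidate has the same allowance, one point, and a single ballot establishes it.

This is possible because of one extra type of voter, called v_x below. She converts the requirement "choose at least one triple containing x" into the requirement "approve nobody twice". No scores then have to be computed, and neither direction of the proof needs a counting argument.

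I have not seen the restriction to a common price function stated before. The ballot with four movable candidates is a familiar gadget (compare [10, 4, 3]). Part (b) uses the standard flow method of [7, 5], and we include its short proof.

The proof of Theorem 1 uses two outside facts.

1. *Three-dimensional matching (3DM) is NP-complete* [9; 8]. The input consists of disjoint sets X, Y, Z of equal size and a set T ⊆ X × Y × Z. The question is whether T contains a perfect matching, that is, |X| pairwise disjoint triples.
2. *Minimum-cost flow is in P* [1]. Given integer supplies, costs, and lower and upper arc bounds, one can find a cheapest integral feasible flow, or report that there is none, in polynomial time.

## 2. Hardness

First let k = 2. Take an instance of 3DM. We may assume that every x ∈ X lies in some triple, since otherwise the answer is no.

**Candidates.** The candidates are p, p′, the elements of Y ∪ Z, the triples t ∈ T, and a twin t′ of each triple t.

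**Ballots.** The ballots begin as follows. The unlisted candidates come afterwards, in any order.

| Voter | Beginning of the ballot |
|---|---|
| v₀ | p, p′ |
| v_x for each x ∈ X, where t₁, …, t_r are the triples containing x | t₁, t₁′, …, t_r, t_r′, p |
| v_t for each t = (x,y,z) ∈ T | t, t′, y, z, p |

**Prices.** A swap costs 1 if it involves p or exchanges a triple with its own twin. All other swaps are free. The budget is 0.

Thus p never moves and nobody passes p. In particular, p has exactly one point, which comes from v₀. Therefore

> **p wins if and only if no candidate is approved twice.**

Also, the voters v_x and v_t approve only candidates listed before p, and they keep each listed triple above its twin.

**A perfect matching M gives a successful bribery.** For each t = (x,y,z) in M, move t, t′ to the top of the ballot of v_x, and move y, z to the top of the ballot of v_t. These swaps are free. Now t and t′ are approved only by v_x if t ∈ M, and only by v_t if t ∉ M. Each element of Y ∪ Z is approved only by the voter of its triple in M. Finally, p and p′ are approved only by v₀. So p wins.

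**A successful bribery gives a perfect matching.** Suppose that no candidate is approved twice, and let x ∈ X. The top candidate of v_x cannot be a twin, so it is a triple t = (x,y,z). Call this triple *chosen*. Voter v_t cannot also approve t. Hence she does not approve t′ either, since t′ is below t. So she approves y and z.

Since no candidate is approved twice, two chosen triples share no element of Y ∪ Z. There is exactly one chosen triple for each x ∈ X, so the chosen triples form a perfect matching.

**Larger k.** Give each voter k − 2 new candidates. Put them at the top of her ballot and at the bottom of all other ballots, and let every swap involving a new candidate cost 1. Each new candidate receives exactly one point, and each voter's other two approvals behave as before.

The construction takes polynomial time, and the prices do not depend on the voter. This proves the hardness in (a).

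## 3. Membership in NP, plurality and veto

For a voter v and a set S of candidates, the least price of making S the set of her top |S| candidates is

$$
c_v(S)=\sum_{\substack{a\notin S,\ b\in S\\ v\text{ ranks }a\text{ above }b}}\pi_v(a,b). \tag{1}
$$

Indeed, every pair in the sum must be swapped at some time. Conversely, as long as S is not on top, some a ∉ S is immediately above some b ∈ S. Swapping them removes this pair from the sum and creates no new pair.

So a list of the voters' final approval sets is a certificate that can be checked in polynomial time. The problem is in NP, which completes (a).

For (b), a bribery amounts to assigning one candidate a to each voter v. Under plurality, a is her new first choice, at price c_v({a}). Under veto, a is her new last choice, at price c_v(C∖{a}). Let n_a be the number of voters to whom a is assigned. Then p wins if and only if, for some s ∈ {0, …, n}, we have n_p = s and, for every a ≠ p,

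$$
n_a\le s \quad\text{(plurality)},\qquad\qquad n_a\ge s\quad\text{(veto)}.
$$

For fixed s this is a minimum-cost flow problem. Each voter supplies one unit and has an arc to each candidate, with the price just described. Each candidate a has an arc to a sink of demand n, with the stated bounds on n_a. The integral feasible flows are exactly the permitted assignments. We try all s and accept if some flow costs at most B. This proves Theorem 1. ∎

**Remark.** Section 2 also proves hardness of the possible winner problem for k-approval, which asks whether given partial ballots can be completed so that p wins. On each ballot, leave a pair of candidates unordered exactly when both are above p and their swap is free. Both directions of the argument apply unchanged. So the simplification over the k-approval proofs in [2, 3, 4, 10] does not come from working with a more general problem.

## 4. Supplement: the other hardness theorems

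Theorem 1 does not depend on this section. Both statements below are from [6]. We use the NP-completeness of Clique and of exact cover by 3-sets [8].

**Theorem 2** ([6, Theorem 4.5]). *If k is part of the input, swap bribery for k-approval is NP-complete even with one voter.*

The proof uses only the prices 0 and 1. Dorn and Schlotter [5] showed that this case is also W[1]-hard in k. The count of vertices and edges below is the classical one from precedence-constrained sequencing (see [8]).

*Proof.* Membership in NP follows from (1). Suppose we are asked whether a graph (V,E) has a clique of size r ≥ 2. Put h = r(r−1)/2. We may assume that r < |V| and h ≤ |E|.

The ballot lists V, then E, then p. Swapping an edge with one of its ends or with p costs 1, and all other swaps are free. Set k = r + h + 1 and B = |E| − h.

Candidate p wins if and only if she is in the approved set S. For such an S, call an edge *good* if it and both its ends are in S. In (1), a good edge contributes 0, an edge outside S contributes 1, and any other edge contributes at least 1.

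So an r-clique, together with its edges and p, costs exactly B. Conversely, if S costs at most B, it contains at least h good edges. This leaves room for at most r vertices in S. They span h edges, so they form an r-clique. ∎

In *shift bribery*, the briber may only move p upward. Each voter charges a nondecreasing function of the distance moved, with price 0 for no move.

Let the *margin* D(a,b) be the number of voters who prefer a to b, minus the number who prefer b to a. The winners are the candidates a that maximize:

- for *Borda*, the sum of the margins D(a,b) over b ≠ a;
- for *maximin*, the least of these margins;
- for *Copeland^α*, the number of positive margins plus α times the number of zero margins.

**Theorem 3** ([6, Theorems 5.1 and 5.3]). *Shift bribery is NP-complete for Borda, for maximin, and for Copeland^α for every rational α ∈ [0,1].*

In [6], maximin has its own padded construction, and Copeland is referred to another paper. We observe that the election built there for Borda already handles maximin and Copeland¹, and that a small change handles α < 1.

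*Proof.* The list of shifts is a certificate. For hardness, let U be a set of size 3q, with q ≥ 1, and let F be a family of 3-subsets of U. We ask whether q members of F cover U.

The candidates are U ∪ {p}, and the budget is q. Call a ballot *frozen* if every nonzero shift costs more than q. For each S ∈ F, take a *set ballot* (S, p, U∖S), on which every possible nonzero shift costs 1. Take also a frozen copy of its reverse. Before bribery, these pairs contribute 0 to every margin.

Consider an affordable bribery, and let d_u be the number of ballots on which p passes u. At most q set ballots change, so Σ d_u ≤ 3q. If a cover exists, we can make every d_u equal to 1. If none exists, some d_u is 0.

*Borda, maximin and Copeland¹.* Add the frozen ballots (U, p) and (U reversed, p). Margins within U are 0, and D(p,u) = 2(d_u − 1). If every d_u is 1, all margins vanish and p is a winner. If d_u = 0, then u has margin 2 against p and margin 0 against everyone else. Meanwhile p has a negative margin, and her margins sum to at most 0. So u outscores p under all three rules.

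*Copeland^α with α < 1.* Add a candidate c, placed last on the set ballots and first on their reverses. As the two extra frozen ballots, use instead (p, c, U) and (c, U reversed, p). After any affordable bribery, c beats all of U and ties with p, so c scores 3q + α. No element of U beats anyone. Finally, p ties with c and D(p,u) = 2d_u. So p is a winner if and only if every d_u is positive. ∎

## References

[1] R. K. Ahuja, T. L. Magnanti, J. B. Orlin. *Network Flows: Theory, Algorithms, and Applications.* Prentice Hall, 1993.

[2] N. Betzler, B. Dorn. Towards a dichotomy for the Possible Winner problem in elections based on scoring rules. *J. Comput. Syst. Sci.* 76, 2010. arXiv:0911.3492.

[3] V. Chakraborty, P. G. Kolaitis. The complexity of possible winners on partial chains. arXiv:2002.12510, 2020.

[4] P. Dey, N. Misra. On the exact amount of missing information that makes finding possible winners hard. *MFCS* 2017. arXiv:1610.08407.

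[5] B. Dorn, I. Schlotter. Multivariate complexity analysis of swap bribery. *Algorithmica* 64, 2012. arXiv:1011.1338.

[6] E. Elkind, P. Faliszewski, A. Slinko. Swap bribery. *SAGT* 2009. Theorem numbers refer to arXiv:0905.3885.

[7] P. Faliszewski. Nonuniform bribery. *AAMAS* 2008.

[8] M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.

[9] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972.

[10] L. Xia, V. Conitzer. Determining possible and necessary winners under common voting rules given partial orders. *J. Artif. Intell. Res.* 41, 2011. arXiv:1401.3876.
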